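\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M(\Omega)}
\newcommand{\K}{\mathcal M^\tau}
\newcommand{\Erg}{\mathscr E^\tau}
\newcommand{\U}{\mathcal U}
\newcommand{\bff}{\mathbf f}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\spn}{span}

\title[A short proof of Comman's criteria]{A short proof of Comman's criteria for the entropy density of ergodic states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a non-uniquely ergodic action of $\Z^l$ or $(\N\cup\{0\})^l$ on a compact metrizable space, with finite and upper semi-continuous entropy. Comman characterized the entropy density of the ergodic states by uniqueness of equilibrium along a dense vector space, by level-2 and level-1 large deviation principles, and by strict convexity properties in finite dimension. We give a short proof of these equivalences. Apart from the basic facts of thermodynamic formalism, it uses only the mean ergodic theorem, Baire's theorem and the Fenchel--Moreau theorem. Both main implications come from subtracting a square in the variational principle. Two supplementary clauses of the original statement fail as printed; we give a counterexample and prove their exact form.
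\end{abstract}

\maketitle

\section{Introduction}

Let $\tau$ be a continuous action of $\Z^l$ or $(\N\cup\{0\})^l$ on a non-empty compact metrizable space $\Omega$. We write $C(\Omega)$ for the Banach space of real continuous functions, and $\M\supset\K\supset\Erg$ for the sets of all, invariant and ergodic Borel probability measures, with the weak-$^*$ topology. The entropy map is $h$ and the pressure is $P$. Throughout, $h$ is finite and upper semi-continuous, and $\K$ has more than one point. We are concerned with the property
\begin{equation}
\text{the graph of $h_{\mid\Erg}$ is dense in the graph of $h$.}\tag{D}
\end{equation}

Property (D) is a sufficient condition for level-2 large deviation principles (\cite{C09}, Theorem 5.2). So is Kifer's condition that equilibrium states be unique along a dense vector space \cite{Kifer}. The main theorem of Comman's paper \cite{C} compares the two: (D) holds if and only if the non-zero elements of some infinite dimensional dense subspace of $C(\Omega)$ have unique equilibrium states, and uniqueness can be made to survive translation by a prescribed $\sigma$-compact set. The theorem adds seven further equivalent conditions.

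The proof in \cite{C} goes through fourteen lemmas. Its core is imported from Israel and Phelps (\cite{IP}, Theorems 3.2 and 3.4 and the proof of Theorem 3.3). It also uses Phelps's theorem that every ergodic measure is a unique equilibrium state \cite{Phelps}, the existence and stability of Schauder bases of $C(\Omega)$, the large deviation theorems of \cite{C09}, G\"artner and Varadhan, and the duality between smoothness and strict convexity. None of these results is assumed here. The work is done by two observations.
\begin{itemize}
\item Subtracting from a potential a small multiple of the square of a long ergodic average of $\varphi$ has, under (D), the limiting effect of subtracting a multiple of $\mu(\varphi)^2$ in the variational principle. All maximizers then agree on $\varphi$. With Baire's theorem this gives the required vector space (Lemma \ref{generic}).
\item Conversely, a maximizer of the entropy penalized by a squared distance to $\mu$ is close to $\mu$, has almost as much entropy, and is an equilibrium state. If it is a unique equilibrium state, it is ergodic (Lemma \ref{penalty}).
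\end{itemize}
The remaining criteria follow from one formula, (\ref{max}) below, which covers both levels of large deviations. The pressure is never differentiated.

These ideas have antecedents. Lemma \ref{generic} is essentially the case $n=1$ of Theorem 3.2 of \cite{IP}; see also \cite{Israel} for lattice systems. That weak long-range perturbations can destroy phase coexistence is classical \cite{vE,Sokal,BCK}, and our perturbation is a repulsive Kac potential in the limit of Lebowitz and Penrose \cite{LP}. Quadratic penalties appear in generalized canonical ensembles \cite{CETT}. Linearizing at a maximizer is the self-consistency equation of mean-field theory and of nonlinear thermodynamic formalism \cite{BKL,BPL}. Under Kifer's condition, the conclusion of Lemma \ref{penalty} was obtained in \cite{C15} from the Br{\o}ndsted--Rockafellar theorem. Lemma \ref{ldp} consists of the standard arguments of Varadhan, G\"artner and Baldi (see \cite{DZ}), written out because we need them for nets. Our account of \cite{IP} relies on the statements reproduced in \cite{C}; we have not compared our proofs with the original ones in \cite{IP,Israel}, and we claim no priority for the individual devices.

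Section \ref{prelim} fixes the background. Section \ref{results} states the theorem and explains the correction of two of its supplementary clauses. Section \ref{proofs} contains the proofs.

\section{Preliminaries}\label{prelim}

\subsection{Thermodynamic formalism}\label{thermo}
We use the following facts from Chapter 6 of \cite{Ruelle}. The set $\K$ is compact, convex and metrizable, its extreme points are the ergodic measures, and $h$ is affine and non-negative. By upper semi-continuity $h$ has a finite maximum $H$.

For $a\in\N^l$ let $\Lambda(a)=\prod_i\{0,\dots,a_i-1\}$ and $S_af=\sum_{x\in\Lambda(a)}f\circ\tau^x$. For $\varepsilon>0$ fix a maximal $(\varepsilon,\Lambda(a))$-separated set $\Omega_{\varepsilon,a}$ and put
\[
p_{\varepsilon,a}(f)=\frac1{|\Lambda(a)|}\log\sum_{\xi\in\Omega_{\varepsilon,a}}e^{S_af(\xi)}.
\]
We order $\N^l$ coordinatewise.\footnote{In \cite{C} the order is called lexicographic. For $l=1$ there is no difference. For $l\ge2$ all sides of the box must tend to infinity, as in \cite{Ruelle}: otherwise (\ref{vp}) fails for the full shift, along the boxes $\Lambda(n,1,\dots,1)$.} The definition of the pressure and the variational principle read
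\begin{equation}\label{vp}
P(f)=\lim_{\varepsilon\to0}\limsup_a p_{\varepsilon,a}(f)=\lim_{\varepsilon\to0}\liminf_a p_{\varepsilon,a}(f)=\max_{\mu\in\K}\{h(\mu)+\mu(f)\}.
\end{equation}
Let $\Eq(f)$ be the set of maximizers, that is, of equilibrium states, and let
\[
\U=\{f\in C(\Omega):\Eq(f)\text{ is a singleton}\}.
\]
As $h$ is affine, a unique equilibrium state is extreme, hence ergodic. As $h$ is upper semi-continuous, $\{(f,\mu):\mu\in\Eq(f)\}$ is closed in $C(\Omega)\times\K$.

For $\varphi\in C(\Omega)$ put $A_n\varphi=n^{-l}S_{(n,\dots,n)}\varphi$. The Cauchy--Schwarz inequality and the mean ergodic theorem give, respectively,
\begin{equation}\label{square}
\mu\big((A_n\varphi)^2\big)\ge\mu(\varphi)^2\quad(\mu\in\K),\qquad
\lim_n\rho\big((A_n\varphi)^2\big)=\rho(\varphi)^2\quad(\rho\in\Erg).
\end{equation}

\subsection{Convex analysis}
Let $(X,Y)$ be either $(\M,C(\Omega))$, paired by $\langle\mu,y\rangle=\mu(y)$, or $(\R^n,\R^n)$, paired by the scalar product. We call these cases \emph{level 2} and \emph{level 1}. Let $J:X\to[0,+\infty]$ be convex, lower semi-continuous and not identically $+\infty$, and put $J^*(y)=\sup_{x\in X}\{\langle x,y\rangle-J(x)\}$. The Fenchel--Moreau theorem states that
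\[
J(x)=\sup_{y\in Y}\{\langle x,y\rangle-J^*(y)\}\qquad(x\in X)
\]
(\cite{ET}, Chapter I, Propositions 3.1 and 4.1; at level 2, extend $J$ by $+\infty$ to all signed measures). A point $y$ is a \emph{subgradient} of $J$ at $x$ if $x$ maximizes $\langle\cdot,y\rangle-J$. A proper convex function on $\R^n$ is \emph{essentially strictly convex} if it is strictly convex on every convex set of points at which it has a subgradient (\cite{Rock}, \S26).

\subsection{Large deviations}
Let $(\nu_\alpha,t_\alpha)$ be a net, where $\nu_\alpha$ is a Borel probability measure on $X$, $t_\alpha>0$ and $t_\alpha\to0$. It satisfies a \emph{large deviation principle} (LDP) with rate function $J$ if $J:X\to[0,+\infty]$ is lower semi-continuous and
\[
\limsup_\alpha t_\alpha\log\nu_\alpha(F)\le-\inf_FJ,\qquad
\liminf_\alpha t_\alpha\log\nu_\alpha(G)\ge-\inf_GJ
\]
for all closed sets $F$ and open sets $G$.

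\subsection{Linking the three notions}\label{link}
Fix $u\in C(\Omega)$. At level 2 put $\pi(\mu)=\mu$ and $\tilde y=y$. At level 1 fix also $\bff=(f_1,\dots,f_n)\in C(\Omega)^n$, and put $\pi(\mu)=(\mu(f_1),\dots,\mu(f_n))$ and $\tilde y=\sum_ky_kf_k$. In both cases $\langle\pi(\mu),y\rangle=\mu(\tilde y)$. Define
\begin{align}
L(y)&=P(u+\tilde y)-P(u),\notag\\
I(x)&=P(u)+\inf\{-\mu(u)-h(\mu):\mu\in\K,\ \pi(\mu)=x\}.\label{rate}
\end{align}
When needed we write $I_u$ at level 2 and $I_{u,\bff}$ at level 1. Thus $I_u(\mu)=P(u)-h(\mu)-\mu(u)$ on $\K$, and $I_u=+\infty$ elsewhere.

The function $I$ is non-negative and convex. It is finite exactly on the compact set $\pi(\K)$, where the infimum is attained. Its sublevel sets are the images under $\pi$ of the compact sublevel sets of $I_u$, so it is lower semi-continuous. Let $M(y)$ be the set of maximizers of $\langle\cdot,y\rangle-I$. For $x\in\pi(\K)$ we have
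\[
\langle x,y\rangle-I(x)=\max\{h(\mu)+\mu(u+\tilde y):\mu\in\K,\ \pi(\mu)=x\}-P(u).
\]
Maximizing over $x$ gives
\begin{equation}\label{max}
I^*=L,\qquad M(y)=\pi\big(\Eq(u+\tilde y)\big),
\end{equation}
and then the Fenchel--Moreau theorem gives
\begin{equation}\label{dual}
I(x)=\sup_{y\in Y}\{\langle x,y\rangle-L(y)\}.
\end{equation}
We call $x$ \emph{exposed} if $M(y)=\{x\}$ for some $y$. We call a net $(\nu_\alpha,t_\alpha)$ on $X$ \emph{admissible} (for $u$, or for $(u,\bff)$) if
\[
\lim_\alpha t_\alpha\log\int_Xe^{\langle x,y\rangle/t_\alpha}\,\nu_\alpha(dx)=L(y)\qquad(y\in Y).
\]

\section{Results}\label{results}

We first recall the canonical nets of \cite{C}. They are indexed by the pairs $\alpha=(\varepsilon,b)$, where $\varepsilon>0$ and $b$ is a map from $(0,\infty)$ to $\N^l$; here $(\varepsilon,b)\le(\varepsilon',b')$ means that $\varepsilon\ge\varepsilon'$ and $b\le b'$ pointwise. With $a=b(\varepsilon)$, put
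\[
t^\tau_\alpha=\frac1{|\Lambda(a)|},\qquad
m_\xi=t^\tau_\alpha\sum_{x\in\Lambda(a)}\delta_{\tau^x\xi},\qquad
\nu^\tau_{u,\alpha}=\frac{\sum_{\xi\in\Omega_{\varepsilon,a}}e^{S_au(\xi)}\,\delta_{m_\xi}}{\sum_{\xi\in\Omega_{\varepsilon,a}}e^{S_au(\xi)}}.
\]
Let $\nu^\tau_{u,\bff,\alpha}$ be the image of $\nu^\tau_{u,\alpha}$ under $\mu\mapsto(\mu(f_1),\dots,\mu(f_n))$.

In the theorem, $V$ always denotes an infinite dimensional vector space dense in $C(\Omega)$, and $V^\times=V\setminus\{0\}$. The numbering is that of Theorem 1 of \cite{C}.

\begin{theorem}\label{main}
Let $f_0\in C(\Omega)$, let $E\subset C(\Omega)$ have a $\sigma$-compact dense linear span $W$, and let $\emptyset\ne\Sigma\subset W$.

\smallskip\noindent
\textup{a)} The following are equivalent.
\begin{itemize}
\item[(i)] For every $r\in\R$, the set $\{\mu\in\Erg:h(\mu)>r\}$ is dense in $\{\mu\in\K:h(\mu)>r\}$.
\item[(ii)] Property \textup{(D)} holds.
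\item[(iii)] For every $n$ there is a dense set $D_n\subset C(\Omega)^n$ with this property: given $(g_1,\dots,g_n)\in D_n$ and $\varepsilon>0$, some $g\notin\spn\{g_1,\dots,g_n\}$ satisfies $\|g\|<\varepsilon$ and $g+\spn\{g_1,\dots,g_n\}\subset\U$.
\item[(iv)] For some $V$, every $u\in\Sigma+V^\times$ has a unique equilibrium state.
\item[(v)] The net $(\nu^\tau_{f_0,\alpha},t^\tau_\alpha)$ satisfies an LDP with a convex rate function $J$, and the graph of $J_{\mid\Erg}$ is dense in that of $J_{\mid\K}$.
\item[(vi)] For some $V$ and all $u\in\Sigma+V^\times$, the net $(\nu^\tau_{u,\alpha},t^\tau_\alpha)$ satisfies an LDP with a convex rate function having exactly one zero.
\item[(vii)] For some $V$ and all $u\in\Sigma+V^\times$, $n\in\N$, $\bff\in E^n$, the net $(\nu^\tau_{u,\bff,\alpha},t^\tau_\alpha)$ satisfies an LDP with an essentially strictly convex rate function.
\item[(viii)] For some $V$ and all $u\in\Sigma+V^\times$, $n\in\N$, $\bff\in E^n$, the function
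\[
\R^n\ni x\mapsto\sup_{y\in\R^n}\Big\{\langle x,y\rangle-P\Big(u+\sum_ky_kf_k\Big)\Big\}
\]
is essentially strictly convex.
\item[(ix)] For some $V$ and all $u\in\Sigma+V^\times$, $n\in\N$, $\bff\in E^n$, the function
\[
\R^n\ni x\mapsto\inf\{-\mu(u)-h(\mu):\mu\in\K,\ (\mu(f_1),\dots,\mu(f_n))=x\}
\]
is essentially strictly convex.
\end{itemize}
Moreover:
\begin{itemize}
\item[1)] A given $V$ fulfils either of \textup{(iv), (vi)} if and only if $\Sigma+V^\times\subset\U$. It fulfils any one of \textup{(vii)--(ix)} if and only if $W+V^\times\subset\U$, and then it fulfils all five conditions.
\item[2)] The rate functions in \textup{(v), (vi), (vii)} are $I_{f_0}$, $I_u$, $I_{u,\bff}$. The functions in \textup{(viii)} and \textup{(ix)} both equal $I_{u,\bff}-P(u)$.
\item[3)] If $V$ fulfils one of \textup{(iv), (vi)--(ix)}, then \textup{(iii)} holds with $D_n=V^n$.
\end{itemize}

\smallskip\noindent
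\textup{b)} Part \textup{a)} remains true if the nets in any of \textup{(v), (vi), (vii)} are replaced by arbitrary nets admissible for $f_0$, $u$, $(u,\bff)$ respectively. It also remains true if $V\cap W=\{0\}$ is required in any of \textup{(iv), (vi)--(ix)}.

\smallskip\noindent
\textup{c)} Let a subscript $0$ indicate that $V^\times$ is replaced by $V$. A given $V$ fulfils either of \textup{(iv)$_0$, (vi)$_0$} if and only if $\Sigma+V\subset\U$, and any one of \textup{(vii)$_0$--(ix)$_0$} if and only if $W+V\subset\U$. Each of the first two conditions is equivalent to ``\textup{(D)} and $\Sigma\subset\U$'', and each of the last three to ``\textup{(D)} and $W\subset\U$''. Assertions \textup{a)2)} and \textup{a)3)} still apply, and the changes in \textup{b)} are still allowed.
\end{theorem}

\begin{remark}
The nine equivalences, a)2), a)3) and b) are as in \cite{C}. When $\Sigma=W$, our a)1) and c) also give the corresponding clauses of \cite{C}. For general $\Sigma$, those clauses assert that a space fulfilling (iv) fulfils (vii)--(ix), and that (vii)$_0$--(ix)$_0$ follow from (iv)$_0$, or from (D) and $\Sigma\subset\U$. Example \ref{counter} refutes these assertions, which is why we state necessary and sufficient conditions instead. The discrepancy comes from the reduction to $\Sigma=W$ in the proof of (iv)$\Rightarrow$(vii) in \cite{C}: it preserves the existence of $V$, but neither $V$ itself nor the inclusion $\Sigma\subset\U$.
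\end{remark}

\begin{example}\label{counter}
Take the one-sided full shift on two symbols, and let $V$ be the space of locally constant functions. Then $V\subset\U$ \cite{Bowen}, while some $\psi\in C(\Omega)$ has two equilibrium states $\mu\ne\mu'$ \cite{Hofbauer}. Put $\Sigma=\{0\}$ and $E=W=V+\R\psi$; this space has countable dimension, so it is $\sigma$-compact. The space $V$ fulfils (iv) and (iv)$_0$.

Choose $\varphi\in V$ with $\mu(\varphi)\ne\mu'(\varphi)$, let $\bff=(\psi,\varphi)$, and let $u$ be constant. By (\ref{max}), $M(1,0)$ contains the non-trivial segment from $\pi(\mu)$ to $\pi(\mu')$. On it $I_{u,\bff}$ is affine and has a subgradient, so $I_{u,\bff}$ is not essentially strictly convex. Taking $u=1$ shows that $V$ does not fulfil (ix). Taking $u=0$ shows that no space fulfils (ix)$_0$.
\end{example}

\section{Proofs}\label{proofs}

\begin{lemma}\label{generic}
Assume \textup{(D)} and let $S\subset C(\Omega)$ be $\sigma$-compact. For every $g$ outside a meagre subset of $C(\Omega)$, we have $S+tg\subset\U$ for all real $t\ne0$.
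\end{lemma}

\begin{proof}
Given a compact set $T\subset S\times(0,\infty)$ and $\varphi\in C(\Omega)$, let $B(T,\varphi)$ be the set of $g\in C(\Omega)$ for which there exist
\[
(f,t)\in T\quad\text{and}\quad\mu,\mu'\in\Eq(f+tg)\quad\text{with}\quad\mu(\varphi)-\mu'(\varphi)\ge1.
\]
This set is closed, because $T$ and $\K$ are compact and $\Eq$ has a closed graph.

Suppose that it has an interior point $g$. Since $\|A_n\varphi\|\le\|\varphi\|$, there is $\varepsilon>0$ such that
\[
g_n=g-\varepsilon(A_n\varphi)^2\in B(T,\varphi)\qquad\text{for all }n.
\]
Let $(f_n,t_n,\mu_n,\mu_n')$ witness this membership, and pass to a subsequence along which the witnesses converge to some $(f,t,\mu,\mu')$. Then $t>0$ and $\mu(\varphi)-\mu'(\varphi)\ge1$. Put
\[
\Phi(\rho)=h(\rho)+\rho(f+tg)-t\varepsilon\rho(\varphi)^2\qquad(\rho\in\K).
\]
For ergodic $\rho$, the two parts of (\ref{square}) and the upper semi-continuity of $h$ give
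\begin{align*}
\Phi(\rho)&=\lim_n\,\{h(\rho)+\rho(f_n+t_ng_n)\}\\
&\le\limsup_n\,\{h(\mu_n)+\mu_n(f_n+t_ng_n)\}\\
&\le\limsup_n\,\{h(\mu_n)+\mu_n(f_n+t_ng)-t_n\varepsilon\mu_n(\varphi)^2\}\le\Phi(\mu).
\end{align*}
As $\Phi-h$ is continuous, (D) extends the inequality $\Phi(\rho)\le\Phi(\mu)$ to all $\rho\in\K$. So $\mu$ maximizes $\Phi$, and by the same argument so does $\mu'$. This is absurd, since
\[
\Phi\Big(\frac{\mu+\mu'}2\Big)=\frac{\Phi(\mu)+\Phi(\mu')}2+\frac{t\varepsilon}4\big(\mu(\varphi)-\mu'(\varphi)\big)^2.
\]
Hence $B(T,\varphi)$ is nowhere dense.

Let $B$ be the union of the sets $B(T,\varphi)$, where $T$ runs through countably many compact sets with union $S\times(0,\infty)$, and $\varphi$ through a countable dense subset of $C(\Omega)$. Any two distinct measures satisfy $\mu(\varphi)-\mu'(\varphi)>1$ for one of these $\varphi$. So $S+tg\subset\U$ whenever $g\notin B$ and $t>0$, and the meagre set $B\cup(-B)$ has the required property.
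\end{proof}

\begin{lemma}\label{penalty}
Assume \textup{(iii)}. Every $\mu\in\K$ is the limit of a sequence $(\mu_n)$ such that $h(\mu_n)\to h(\mu)$ and each $\mu_n$ is the unique equilibrium state of some continuous function.
\end{lemma}

\begin{proof}
Let $(\varphi_k)$ be a dense sequence in $C(\Omega)$. Given $n$, choose $(g_1,\dots,g_n)\in D_n$ with $\|g_k-n\varphi_k\|\le1$ for $k\le n$, and then $g$ as in (iii) with $\|g\|<1/n$. Let $\mu_n$ maximize on $\K$ the upper semi-continuous function
\[
\Psi(\rho)=h(\rho)+\rho(g)-\sum_{k=1}^n\big(\rho(g_k)-\mu(g_k)\big)^2.
\]
For each $\rho\in\K$, the polynomial $s\mapsto\Psi((1-s)\mu_n+s\rho)$, $0\le s\le1$, has a non-positive derivative at $0$. This says exactly that $\mu_n$ is an equilibrium state of
\[
g+2\sum_{k=1}^n\big(\mu(g_k)-\mu_n(g_k)\big)g_k,
\]
and this function lies in $\U$. Next, $\Psi(\mu_n)\ge\Psi(\mu)$ gives
\[
0\le\sum_{k=1}^n\big(\mu_n(g_k)-\mu(g_k)\big)^2\le h(\mu_n)-h(\mu)+\frac2n\le H+2.
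\]
Hence $|\mu_n(\varphi_k)-\mu(\varphi_k)|\le(2+\sqrt{H+2})/n$ for $k\le n$, so $\mu_n\to\mu$. Also $\liminf_nh(\mu_n)\ge h(\mu)$, and upper semi-continuity finishes the proof.
\end{proof}

The last two lemmas use the notation of \S\ref{link}.

\begin{lemma}\label{strict}
The function $I_{u,\bff}$ is essentially strictly convex if and only if $M(y)$ is a singleton for every $y\in\R^n$. This holds for all $n\in\N$ and $\bff\in E^n$ if and only if $u+W\subset\U$.
\end{lemma}

\begin{proof}
On the non-empty convex set $M(y)$, the function $I$ is affine and has the subgradient $y$. So essential strict convexity forces $M(y)$ to be a singleton. If essential strict convexity fails, there are $x'\ne x''$, $0<s<1$ and $y$ such that $x=sx'+(1-s)x''$ lies in $M(y)$ and $I(x)=sI(x')+(1-s)I(x'')$. Then both $x'$ and $x''$ lie in $M(y)$.

If $u+W\subset\U$, every $M(y)$ is a singleton by (\ref{max}). Conversely, given $w\in W$ and $e\in E$, choose a tuple $\bff$ in $E$ which contains $e$ and whose span contains $w$. By (\ref{max}), all elements of $\Eq(u+w)$ agree on $e$. As $E$ spans a dense subspace, they coincide.
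\end{proof}

\begin{lemma}\label{ldp}
Let $(\nu_\alpha,t_\alpha)$ be an admissible net, at either level.
\begin{itemize}
\item[a)] If it satisfies an LDP with a convex rate function $J$, then $J=I$.
\item[b)] It satisfies an LDP with rate function $I$ provided that, at level 2, \textup{(iii)} holds, or that, at level 1, $I$ is essentially strictly convex.
\end{itemize}
\end{lemma}

\begin{proof}
Put $Z_\alpha(A,y)=t_\alpha\log\int_Ae^{\langle x,y\rangle/t_\alpha}\nu_\alpha(dx)$ and $Z=\limsup_\alpha Z_\alpha$. Since $t_\alpha\to0$, we have $Z(A\cup A',y)=\max\{Z(A,y),Z(A',y)\}$. We first show that
\begin{equation}\label{upper}
Z(F,y)\le\sup_F\,\{\langle\cdot,y\rangle-I\}\qquad(F\text{ closed},\ y\in Y).
\end{equation}
Let $r$ be a real number larger than the right side. By (\ref{dual}), the open sets
\[
N_z=\{x:\langle x,y\rangle<r+\langle x,z\rangle-L(z)\}\qquad(z\in Y)
\]
cover $F$. Finitely many suffice: at level 2, $F$ is compact, and at level 1 the sets $N_{y\pm e_k}$, with $(e_k)$ the standard basis, cover the complement of a compact cube. Admissibility gives $Z(N_z,y)\le r$, and (\ref{upper}) follows.

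a) For a closed neighbourhood $N$ of $x$, the LDP and (\ref{upper}) give $-J(x)\le Z(N,0)\le-\inf_NI$. Shrinking $N$ yields $I\le J$. Now fix $y$ and a real $r>J^*(y)$. By lower semi-continuity, each point has a closed neighbourhood $N$ with $\sup_N\langle\cdot,y\rangle-\inf_NJ<r$, and the LDP gives $Z(N,y)\le r$. The interiors of finitely many such sets cover $\pi(\K)$, and on the complement of their union $Z(\cdot,y)=-\infty$ by (\ref{upper}). Hence $L(y)\le r$. So $L\le J^*$, and $J\le I$ by (\ref{dual}) and the Fenchel--Moreau theorem.

b) The upper bound is (\ref{upper}) with $y=0$. It remains to show that
\begin{equation}\label{lower}
\liminf_\alpha t_\alpha\log\nu_\alpha(G)\ge-I(x)\qquad(G\text{ open},\ x\in G\cap\pi(\K)).
\end{equation}
Suppose first that $x$ is exposed, say $M(y)=\{x\}$, and let $N\subset G$ be an open neighbourhood of $x$. By (\ref{upper}), the compactness of $\pi(\K)\setminus N$ and the lower semi-continuity of $I$, we have $Z(X\setminus N,y)<L(y)$. Since $Z_\alpha(X,y)\to L(y)$, it follows that $Z_\alpha(N,y)\to L(y)$. The left side of (\ref{lower}) is therefore at least $L(y)-\sup_N\langle\cdot,y\rangle$, which tends to $-I(x)$ as $N$ shrinks to $x$.

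For general $x\in\pi(\K)$ it now suffices to find exposed points $x_j\to x$ with $\limsup_jI(x_j)\le I(x)$. At level 2 they are given by Lemma \ref{penalty} and (\ref{max}). At level 1, let $x_j$ minimize $I+j|\cdot-x|^2$. Then $I(x_j)+j|x_j-x|^2\le I(x)$, so $x_j\to x$ and $I(x_j)\le I(x)$. Comparing $x_j$ with $(1-s)x_j+sx'$, using the convexity of $I$ and letting $s\downarrow0$, we get $I(x')-I(x_j)\ge\langle x'-x_j,2j(x-x_j)\rangle$ for all $x'$. Thus $x_j\in M(2j(x-x_j))$, and $x_j$ is exposed by Lemma \ref{strict}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We prove a) and b) together, and then c).

\medskip
$\bullet$ \emph{The canonical nets are admissible.} Let $f\in C(\Omega)$ and $\delta>0$. By (\ref{vp}) there are $\varepsilon_0>0$ and a map $b_0:(0,\infty)\to\N^l$ such that $|p_{\varepsilon,a}(f)-P(f)|<\delta$ whenever $\varepsilon\le\varepsilon_0$ and $a\ge b_0(\varepsilon)$. Hence $p_{\varepsilon,b(\varepsilon)}(f)\to P(f)$ along $\alpha=(\varepsilon,b)$, and
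\[
t^\tau_\alpha\log\int e^{\mu(y)/t^\tau_\alpha}\,\nu^\tau_{u,\alpha}(d\mu)=p_{\varepsilon,b(\varepsilon)}(u+y)-p_{\varepsilon,b(\varepsilon)}(u)\longrightarrow P(u+y)-P(u).
\]
Taking $y$ in the span of $\bff$ gives the level-1 statement. From now on, the nets in (v)--(vii) may be any admissible nets.

\medskip
$\bullet$ (i)$\Leftrightarrow$(ii). Under (i), each $\mu\in\K$ is a limit of ergodic measures $\mu_n$ with $h(\mu_n)>h(\mu)-1/n$, and $h(\mu_n)\to h(\mu)$ by upper semi-continuity. The converse is immediate.

\medskip
$\bullet$ (ii)$\Rightarrow$(iv). We construct a space $V$ with the stronger properties
\begin{equation}\label{V}
W+V^\times\subset\U,\qquad V\cap W=\{0\}.
\end{equation}
The ergodic measures are dense in the infinite set $\K$, so there are infinitely many of them. They are mutually singular, so $\Omega$ is infinite. Thus $C(\Omega)$ is infinite dimensional, and its $\sigma$-compact subsets are meagre.

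Let $(O_n)$ be a base of non-empty open subsets of $C(\Omega)$. Suppose that $v_1,\dots,v_{n-1}$ have been chosen. The space $W_n=W+\spn\{v_1,\dots,v_{n-1}\}$ is $\sigma$-compact, so Lemma \ref{generic} and Baire's theorem give $v_n\in O_n\setminus W_n$ with $W_n+tv_n\subset\U$ for all $t\ne0$. The span $V$ of the $v_n$ is dense and infinite dimensional. Each element of $V^\times$ belongs to $W_n+tv_n$ for some $n$ and some $t\ne0$, which gives (\ref{V}).

\medskip
$\bullet$ (iv)$\Rightarrow$(iii), with $D_n=V^n$. Fix $f\in\Sigma$, $(g_1,\dots,g_n)\in V^n$ and $\varepsilon>0$. The subspace $\spn\{f,g_1,\dots,g_n\}$ is closed and nowhere dense, so some $v\in V$ outside it has $\|f+v\|<\varepsilon$. Put $g=f+v$. Then $g\notin\spn\{g_1,\dots,g_n\}$, and $g+\spn\{g_1,\dots,g_n\}\subset f+V^\times\subset\U$.

\medskip
$\bullet$ (iii)$\Rightarrow$(ii). This is Lemma \ref{penalty}, since unique equilibrium states are ergodic. Conditions (i)--(iv) are therefore equivalent.

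\medskip
$\bullet$ \emph{Conditions} (v) \emph{and} (vi). By Lemma \ref{ldp}, a convex rate function for a net admissible for $u$ can only be $I_u$, and under (i)--(iv) the LDP holds with this rate function for every $u$. Since $I_u+h$ is continuous on $\K$, the graph of $I_u$ over $\Erg$ is dense in its graph over $\K$ exactly when (D) holds. This proves (ii)$\Leftrightarrow$(v). Since the zero set of $I_u$ is $\Eq(u)$, a space $V$ fulfils (vi) if and only if it fulfils (iv).

\medskip
$\bullet$ \emph{Conditions} (vii)--(ix). By (\ref{dual}) and (\ref{rate}), the functions in (viii) and (ix) both equal $I_{u,\bff}-P(u)$. By Lemma \ref{ldp}, a net admissible for $(u,\bff)$ satisfies an LDP with an essentially strictly convex rate function if and only if $I_{u,\bff}$ is essentially strictly convex, and the rate function is then $I_{u,\bff}$. By Lemma \ref{strict}, each of the three conditions therefore says that $u+W\subset\U$ for all $u\in\Sigma+V^\times$. As $\Sigma+W=W$, this means $W+V^\times\subset\U$. That inclusion implies (iv), and under (D) it holds for the space in (\ref{V}), which also satisfies $V\cap W=\{0\}$. Parts a) and b) are proved.

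\medskip
$\bullet$ \emph{Part} c). The last two steps apply unchanged when $u$ ranges over $\Sigma+V$. They give the same rate functions, and the criteria $\Sigma+V\subset\U$ and $W+V\subset\U$. The first inclusion implies (iv), hence (D), and also $\Sigma\subset\U$; the second implies (D) and $W\subset\U$. Conversely, under (D) the space in (\ref{V}) satisfies the first inclusion if $\Sigma\subset\U$, and the second if $W\subset\U$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCK} M. Biskup, L. Chayes, S. A. Kivelson. On the absence of ferromagnetism in typical 2D ferromagnets. \textit{Commun. Math. Phys.} 274 (2007) 217--231.

\bibitem{Bowen} R. Bowen. \textit{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}. Lecture Notes in Math. 470, Springer, 1975.

\bibitem{BPL} J.-B. Bru, W. de Siqueira Pedra, A. O. Lopes. Abstract theory of Bogoliubov linearizations with application to nonlinear thermodynamic formalism. arXiv:2605.23576.

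\bibitem{BKL} J. Buzzi, B. Kloeckner, R. Leplaideur. Nonlinear thermodynamical formalism. arXiv:2002.00576.

\bibitem{C09} H. Comman. Strengthened large deviations for rational maps and full shifts, with unified proof. \textit{Nonlinearity} 22 (2009) 1413--1429.

\bibitem{C15} H. Comman. Entropy approximation versus uniqueness of equilibrium for a dense affine space of continuous functions. arXiv:1512.00938.

\bibitem{C} H. Comman. Criteria for the density of the graph of the entropy map restricted to ergodic states. arXiv:1512.05858. (Our comments refer to the arXiv text.)

\bibitem{CETT} M. Costeniuc, R. S. Ellis, H. Touchette, B. Turkington. Generalized canonical ensembles and ensemble equivalence. arXiv:cond-mat/0505218.

\bibitem{DZ} A. Dembo, O. Zeitouni. \textit{Large deviations techniques and applications}. Second edition, Springer, 1998.

\bibitem{ET} I. Ekeland, R. Temam. \textit{Convex analysis and variational problems}. North-Holland, 1976.

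\bibitem{vE} A. C. D. van Enter. A note on the stability of phase diagrams in lattice systems. \textit{Commun. Math. Phys.} 79 (1981) 25--32.

\bibitem{Hofbauer} F. Hofbauer. Examples for the nonuniqueness of the equilibrium state. \textit{Trans. Amer. Math. Soc.} 228 (1977) 223--241.

\bibitem{Israel} R. B. Israel. Generic triviality of phase diagrams in spaces of long-range interactions. \textit{Commun. Math. Phys.} 106 (1986) 459--466.

\bibitem{IP} R. B. Israel, R. R. Phelps. Some convexity questions arising in statistical mechanics. \textit{Math. Scand.} 54 (1984) 133--156.

\bibitem{Kifer} Y. Kifer. Large deviations in dynamical systems and stochastic processes. \textit{Trans. Amer. Math. Soc.} 321 (1990) 505--524.

\bibitem{LP} J. L. Lebowitz, O. Penrose. Rigorous treatment of the van der Waals--Maxwell theory of the liquid-vapor transition. \textit{J. Math. Phys.} 7 (1966) 98--113.

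\bibitem{Phelps} R. R. Phelps. Unique equilibrium states. In \textit{Dynamics and Randomness}, Kluwer, 2002, 219--225.

\bibitem{Rock} R. T. Rockafellar. \textit{Convex analysis}. Princeton University Press, 1970.

\bibitem{Ruelle} D. Ruelle. \textit{Thermodynamic formalism}. Addison-Wesley, 1978.

\bibitem{Sokal} A. D. Sokal. More surprises in the general theory of lattice systems. \textit{Commun. Math. Phys.} 86 (1982) 327--336.

\end{thebibliography}
\end{document}
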